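\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{cor}[lma]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}

\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\BiCu}{\mathrm{BiCu}}
\newcommand{\Pom}{\mathrm{POM}}
\newcommand{\PreW}{\mathrm{PreW}}
\newcommand{\Nbar}{\overline{\mathbb{N}}}
\newcommand{\Int}{\Lambda_\sigma}
\newcommand{\down}{{\downarrow}}
\newcommand{\rapid}{\Uparrow}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Tensor products of Cuntz semigroups via intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antoine, Perera and Thiel proved that the category $\Cu$ of abstract Cuntz semigroups has tensor products and is symmetric monoidal.
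We give a short, self-contained proof, covering all the universal properties in their theorem.
Simple tensors are written down as intervals in the algebraic tensor product, and the tensor product in $\Cu$ is the sub-$\Cu$-semigroup that they generate.
The proof needs neither pre-completed Cuntz semigroups nor an analysis of the relations in the algebraic tensor product.
\end{abstract}

\maketitle

%==========================================================================
\section{Introduction}

\subsection{Background}

Coward, Elliott and Ivanescu \cite{CEI} isolated four order-theoretic axioms that hold in the Cuntz semigroup of every $C^*$-algebra.
The ordered monoids satisfying them form the category $\Cu$; see \cite{GP} for a survey.
To express within $\Cu$ what it means to absorb an algebra such as the Jiang-Su algebra, one needs a tensor product.
It is provided by the following central result of the memoir \cite{APT}, where it appears as Theorem~6.3.3 and Paragraph~6.3.7.

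\begin{thm*}[Antoine, Perera, Thiel]
Any two $\Cu$-semigroups $S$ and $T$ admit a $\Cu$-bimorphism $\varphi$ from $S\times T$ into a $\Cu$-semigroup $S\otimes T$ such that, for every $\Cu$-semigroup $R$, composition with $\varphi$ gives isomorphisms of positively ordered monoids
\[
\Cu(S\otimes T,R)\cong\BiCu(S\times T,R),\qquad
\Cu[S\otimes T,R]\cong\BiCu[S\times T,R].
\]
The second one, which concerns generalized (bi)morphisms, also identifies the relations $\prec$ on its two sides.
With this product, $\Cu$ is a symmetric monoidal category.
\end{thm*}

We prove this in Theorem~\ref{thm:main} and Corollary~\ref{cor:monoidal}, without using any result from the literature.

\subsection{Tensor products and intervals}

Let $M$ be the tensor product of $S$ and $T$ as positively ordered monoids, with simple tensors $a\odot b$.
The proof in \cite{APT} passes through a larger category $\PreW$ of monoids with an auxiliary relation, and it has three stages.
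First, a completion functor $\PreW\to\Cu$ is constructed and its universal property is proved \cite[3.1.6, 3.1.8]{APT}.
Second, a relation is defined on formal sums of simple tensors, and a case analysis shows it to be compatible with each of the moves that generate the order of $M$ \cite[6.2.8]{APT}.
Third, $M$ with this relation is shown to be a tensor product in $\PreW$ \cite[6.2.10]{APT}, which is then completed.
Keimel \cite[Section~2]{Kei} notes that this is the domain-theoretic method of abstract bases \cite{AJ}.
The later proof that $\Cu$ is closed \cite{APT2} takes the theorem as an input, and we know of no other proof of it.

Our argument takes place inside a $\Cu$-semigroup that is available from the outset, namely the monoid $\Int(M)$ of countably generated intervals in $M$.
The formula
\[
a\otimes b:=\{x\in M : x\leq a'\odot b' \text{ for some } a'\ll a,\ b'\ll b\}
\]
defines a $\Cu$-bimorphism into $\Int(M)$.
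Every generalized $\Cu$-bimorphism factors through it: linearize the given map on $M$ and take its supremum over each interval.
The factorization becomes unique on the sub-$\Cu$-semigroup generated by the elements $a\otimes b$, which is therefore the tensor product.

Thus no auxiliary relation has to be put on $M$, and we never ask when one sum of simple tensors is dominated by another.
This removes the category $\PreW$, its completion functor and its tensor product, as well as the case analysis.
Proposition~\ref{prp:comparison} shows that we nevertheless arrive at the same model of $S\otimes T$ as \cite{APT}.

\subsection{Sources}

What is new here is the route, while the tools are known.
Monoids of intervals appear in \cite{Weh}, and Lemma~\ref{lma:intervals}(1) is recorded in \cite[Section~5.5]{APT} and \cite[Lemma~2.15]{AABPV}.
The first step in the proof of Theorem~\ref{thm:main} is a case of \cite[Lemma~5.3.17]{APT}; see also \cite[Section~4]{TV}.
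Both are proved again below.
The set $a\otimes b$ is the set of predecessors of $a\odot b$ for the auxiliary relation of \cite{APT}.
Our use of it follows the classical embedding $a\mapsto\{a':a'\ll a\}$ of a domain into its ideal completion, which is a section of the supremum map \cite{GHK}.
Cutting a weakly universal object down to a universal one is familiar from the adjoint functor theorem \cite[V.6]{Mac}, and associativity is obtained by the usual argument for modules.

%==========================================================================
\section{The category \texorpdfstring{$\Cu$}{Cu}}

This section fixes terminology and records two standard facts about sequences.

\begin{pgr}[Axioms]
A \emph{positively ordered monoid} is a commutative monoid with a translation invariant partial order whose least element is $0$.
We write $a\ll b$ if every increasing sequence with a supremum above $b$ has a term above $a$.
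The notation $a_n\rapid a$ means that $a_n\ll a_{n+1}$ for all $n$ and $\sup_n a_n=a$.
A \emph{$\Cu$-semigroup} is a positively ordered monoid such that:
\begin{itemize}
\item[(O1)] increasing sequences have suprema;
\item[(O2)] for each $a$ there is a sequence with $a_n\rapid a$;
\item[(O3)] $a'\ll a$ and $b'\ll b$ imply $a'+b'\ll a+b$;
\item[(O4)] $\sup_n(a_n+b_n)=\sup_n a_n+\sup_n b_n$ for increasing sequences.
\end{itemize}
By (O3) and (O4),
\begin{equation}
\label{eq:sum}
a_n\rapid a \text{ and } b_n\rapid b \quad\text{imply}\quad a_n+b_n\rapid a+b.
\end{equation}
We call a positively ordered monoid \emph{complete} if it satisfies (O1) and (O4).
\end{pgr}

\begin{pgr}[Morphisms and bimorphisms]
A \emph{$\Pom$-morphism} is a map between positively ordered monoids that preserves zero, addition and order.
A $\Pom$-morphism between complete monoids is a \emph{generalized $\Cu$-morphism} if it preserves suprema of increasing sequences.
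A map $S\times T\to R$ is a \emph{$\Pom$-bimorphism}, or a \emph{generalized $\Cu$-bimorphism}, if it is a morphism of the corresponding kind in each variable.
A generalized $\Cu$-bimorphism $f$ also preserves suprema jointly, since
\[
f(\sup_m a_m,\sup_n b_n)=\sup_m\sup_n f(a_m,b_n)=\sup_n f(a_n,b_n).
\]
For generalized $\Cu$-morphisms $g_1,g_2$ and generalized $\Cu$-bimorphisms $f_1,f_2$ between $\Cu$-semigroups, we write
\begin{align*}
g_1\prec g_2 &\quad\text{if } g_1(a')\ll g_2(a) \text{ whenever } a'\ll a,\\
f_1\prec f_2 &\quad\text{if } f_1(a',b')\ll f_2(a,b) \text{ whenever } a'\ll a \text{ and } b'\ll b.
\end{align*}
The \emph{$\Cu$-(bi)morphisms} are the generalized $\Cu$-(bi)morphisms $f$ with $f\prec f$.
They form the sets $\Cu(S,R)$ and $\BiCu(S\times T,R)$, and square brackets indicate the generalized versions.
All these sets carry the pointwise order and addition.
\end{pgr}

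\begin{lma}
\label{lma:seq}
\leavevmode
\begin{enumerate}
\item
If $(c_n)_n$ is an increasing sequence in a $\Cu$-semigroup and $a\ll\sup_n c_n$, then $a\ll c_n$ for all large $n$.
\item
Let $\lhd$ be a transitive relation on a nonempty countable set $D$, and assume that for all $c,d\in D$ there is $e\in D$ with $c,d\lhd e$.
Then there are $d_1\lhd d_2\lhd\ldots$ in $D$ such that each $c\in D$ satisfies $c\lhd d_n$ for some $n$.
\end{enumerate}
\end{lma}
\begin{proof}
(1) Choose $e_k\rapid\sup_n c_n$, and $k$ with $a\leq e_k$.
Since $e_{k+1}\ll\sup_n c_n$, we have $a\leq e_k\ll e_{k+1}\leq c_n$ for all large $n$.

(2) Write $D=\{c_1,c_2,\ldots\}$, set $d_1:=c_1$, and choose $d_{n+1}$ with $c_n,d_n\lhd d_{n+1}$.
\end{proof}

%==========================================================================
\section{The tensor product in \texorpdfstring{$\Cu$}{Cu}}

Throughout this section, $S$ and $T$ are $\Cu$-semigroups.
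We first find a $\Cu$-bimorphism through which all others factor (Proposition~\ref{prp:weak}), and then we shrink its target (Theorem~\ref{thm:main}).

\begin{pgr}[The algebraic tensor product]
\label{pgr:M}
Let $F$ be the free commutative monoid on the set $S\times T$.
Every $\Pom$-bimorphism $f$ on $S\times T$ extends additively to $F$.
Preorder $F$ by setting $x\leq y$ if $f(x)\leq f(y)$ for all such $f$.
Identifying $x$ and $y$ when $x\leq y\leq x$ yields a positively ordered monoid $M$.
Let $a\odot b$ be the class of $(a,b)$.

By construction, every $\Pom$-bimorphism $f\colon S\times T\to R$ induces a $\Pom$-morphism $f_0\colon M\to R$ with $f_0(a\odot b)=f(a,b)$.
Moreover, $\odot$ is a $\Pom$-bimorphism, because the required identities and inequalities hold after applying any $f_0$.
\end{pgr}

\begin{pgr}[Intervals]
For $x\in M$, set $\down x:=\{y\in M:y\leq x\}$.
Let $\Int(M)$ consist of the sets $\gen{x_n}:=\bigcup_n\down x_n$, where $(x_n)_n$ is an increasing sequence in $M$.
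We order these sets by inclusion and add them by the rule
\[
I+J:=\{z\in M: z\leq x+y \text{ for some } x\in I,\ y\in J\}.
\]
Then $\gen{x_n}+\gen{y_n}=\gen{x_n+y_n}$, so $\Int(M)$ is a positively ordered monoid with zero element $\{0\}$.
\end{pgr}

\begin{lma}
\label{lma:intervals}
\leavevmode
\begin{enumerate}
\item
The monoid $\Int(M)$ is a $\Cu$-semigroup.
Suprema of increasing sequences are unions, and $I\ll J$ if and only if $I\subset\down x$ for some $x\in J$.
\item
If $R$ is complete and $h\colon M\to R$ is a $\Pom$-morphism, then $I\mapsto\sup h(I)$ is a generalized $\Cu$-morphism $\Int(M)\to R$.
\end{enumerate}
\end{lma}
\begin{proof}
(1) Given $I_1\subset I_2\subset\ldots$ in $\Int(M)$, choose a generating sequence for each $I_k$.
The terms of all these sequences form a countable directed set, so $\bigcup_k I_k\in\Int(M)$ by Lemma~\ref{lma:seq}(2).
This gives (O1), and (O4) holds because addition commutes with increasing unions.

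Suppose that $I\subset\down x$ with $x\in J$.
If $J\subset\bigcup_k J_k$, then some $J_k$ contains $x$, and hence contains $I$.
Thus $I\ll J$.
In particular $\down x_n\rapid\gen{x_n}$.
This proves (O2), and it shows that $I\ll\gen{x_n}$ forces $I\subset\down x_n$ for some $n$.
The resulting description of $\ll$ implies (O3), as $\down x+\down y=\down(x+y)$.

(2) For $I=\gen{x_n}$ the supremum exists and equals $\sup_n h(x_n)$.
Hence the map is additive by (O4) in $R$.
It preserves zero and order, and it takes unions to suprema.
\end{proof}

For $a\in S$ and $b\in T$ we now set
\[
\varphi(a,b):=a\otimes b:=\{x\in M : x\leq a'\odot b' \text{ for some } a'\ll a,\ b'\ll b\}.
\]
If $a_n\rapid a$, then the $a_n$ are cofinal in $\{a':a'\ll a\}$.
Therefore
\begin{equation}
\label{eq:simple}
a\otimes b=\gen{a_n\odot b_n}\qquad\text{whenever } a_n\rapid a \text{ and } b_n\rapid b.
\end{equation}
In particular, $a\otimes b$ belongs to $\Int(M)$.

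\begin{prp}
\label{prp:weak}
The map $\varphi\colon S\times T\to\Int(M)$ is a $\Cu$-bimorphism.
Every generalized $\Cu$-bimorphism $f$ from $S\times T$ to a complete monoid $R$ is of the form $\bar f\circ\varphi$ for a generalized $\Cu$-morphism $\bar f\colon\Int(M)\to R$.
\end{prp}
\begin{proof}
Fix $b\in T$.
The map $a\mapsto a\otimes b$ preserves zero and order, and by Lemma~\ref{lma:seq}(1) it takes suprema of increasing sequences to unions.
To see that it is additive, choose $a_n\rapid a$, $c_n\rapid c$ and $b_n\rapid b$.
By \eqref{eq:sum} and \eqref{eq:simple},
\[
(a+c)\otimes b=\gen{(a_n+c_n)\odot b_n}=\gen{a_n\odot b_n}+\gen{c_n\odot b_n}=a\otimes b+c\otimes b.
\]
The same applies to the second variable.
If $a'\ll a$ and $b'\ll b$, then $a'\otimes b'\subset\down(a'\odot b')$ and $a'\odot b'\in a\otimes b$, whence $a'\otimes b'\ll a\otimes b$.

Given $f$, let $f_0$ be as in Paragraph~\ref{pgr:M} and set $\bar f(I):=\sup f_0(I)$.
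This is a generalized $\Cu$-morphism by Lemma~\ref{lma:intervals}(2), and \eqref{eq:simple} gives $\bar f(a\otimes b)=\sup_n f(a_n,b_n)=f(a,b)$.
\end{proof}

Let $B\subset\Int(M)$ be the monoid of finite sums $\sum_i a_i\otimes b_i$, and define
\[
S\otimes T:=\{p\in\Int(M): u_n\rapid p \text{ in } \Int(M) \text{ for some sequence } (u_n)_n \text{ in } B\}.
\]
Given $u=\sum_i a_i\otimes b_i$, choose $a_{i,n}\rapid a_i$ and $b_{i,n}\rapid b_i$.
Since $\varphi$ is a $\Cu$-bimorphism, \eqref{eq:sum} yields
\begin{equation}
\label{eq:approx}
\sum_i a_{i,n}\otimes b_{i,n}\rapid u.
\end{equation}
Hence $B\subset S\otimes T$, and we may regard $\varphi$ as a map into $S\otimes T$.

\begin{thm}
\label{thm:main}
With the order and addition of $\Int(M)$, the set $S\otimes T$ is a $\Cu$-semigroup, and $\varphi\colon S\times T\to S\otimes T$ is a $\Cu$-bimorphism.
Let $R$ be complete, and let $g_1,g_2\colon S\otimes T\to R$ be generalized $\Cu$-morphisms.
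Then:
\begin{enumerate}
\item
Every generalized $\Cu$-bimorphism $f\colon S\times T\to R$ equals $\tilde f\circ\varphi$ for a unique generalized $\Cu$-morphism $\tilde f\colon S\otimes T\to R$.
\item
The inequalities $g_1\circ\varphi\leq g_2\circ\varphi$ and $g_1\leq g_2$ are equivalent.
\item
If $R$ is a $\Cu$-semigroup, then $g_1\circ\varphi\prec g_2\circ\varphi$ and $g_1\prec g_2$ are equivalent.
In particular, $\tilde f$ is a $\Cu$-morphism exactly when $f$ is a $\Cu$-bimorphism.
\end{enumerate}
Consequently, $g\mapsto g\circ\varphi$ defines isomorphisms of positively ordered monoids
\[
\Cu[S\otimes T,R]\cong\BiCu[S\times T,R],\qquad
\Cu(S\otimes T,R)\cong\BiCu(S\times T,R),
\]
which are natural in the $\Cu$-semigroup $R$.
\end{thm}
\begin{proof}
\emph{Step 1: the axioms.}
Write $P:=S\otimes T$, and let $\ll$ refer to $\Int(M)$.
By \eqref{eq:sum}, $P$ is a submonoid.
Let $(p_k)_k$ be an increasing sequence in $P$, and for each $k$ choose $u_{k,n}\rapid p_k$ with $u_{k,n}\in B$.
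Any two of the $u_{k,n}$ are way-below a common $p_l$, hence way-below a common $u_{l,m}$ by Lemma~\ref{lma:seq}(1).
So Lemma~\ref{lma:seq}(2) provides a $\ll$-increasing sequence that is cofinal among the $u_{k,n}$.
Its supremum is $\sup_k p_k$, which therefore lies in $P$.

Thus $P$ satisfies (O1) and (O4), with the suprema of $\Int(M)$.
It follows that $\ll$ implies the way-below relation of $P$, and this gives (O2).
Conversely, let $p$ be way-below $q$ in $P$, and choose $u_n\rapid q$ with $u_n\in B$.
Then $p\leq u_n\ll q$ for some $n$.
Hence the two relations agree on $P$.
So $P$ inherits (O3), and $\varphi$ is a $\Cu$-bimorphism into $P$.

\emph{Step 2: the universal properties.}
If $g_1\circ\varphi\leq g_2\circ\varphi$, then $g_1\leq g_2$ on $B$ by additivity, and on $P$ by taking suprema.
The converse is trivial, so (2) holds.
This gives uniqueness in (1), and for existence we restrict the map $\bar f$ of Proposition~\ref{prp:weak} to $P$.

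For (3), suppose that $g_1\circ\varphi\prec g_2\circ\varphi$, and let $p\ll q$ in $P$.
By Lemma~\ref{lma:seq}(1) there is $u=\sum_i a_i\otimes b_i$ with $p\ll u\leq q$.
By \eqref{eq:approx} we have $p\leq\sum_i a_{i,n}\otimes b_{i,n}$ for some $n$.
Using (O3) in $R$, we get
\[
g_1(p)\leq\sum_i g_1(a_{i,n}\otimes b_{i,n})\ll\sum_i g_2(a_i\otimes b_i)\leq g_2(q).
\]
Thus $g_1\prec g_2$.
The converse holds because $\varphi\prec\varphi$, and the second assertion of (3) is the case $g_1=g_2=\tilde f$.

Finally, $g\mapsto g\circ\varphi$ is additive and natural in $R$, so (1)--(3) give the stated isomorphisms.
\end{proof}

%==========================================================================
\section{The monoidal structure}

Theorem~\ref{thm:main} allows any complete monoid as a target, in particular a monoid of morphisms.
This makes associativity a formal matter.
Let $\Nbar=\{0,1,2,\ldots,\infty\}$.

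\begin{cor}
\label{cor:monoidal}
The tensor product makes $\Cu$ a symmetric monoidal category with unit $\Nbar$.
\end{cor}
\begin{proof}
Applying Theorem~\ref{thm:main}(2) in one variable at a time, we see that a generalized $\Cu$-morphism on an iterated tensor product is determined by its values on iterated simple tensors.
Note also that mutually inverse generalized $\Cu$-morphisms are order isomorphisms, so that they preserve $\ll$.

Given $\Cu$-morphisms $g$ and $h$, the $\Cu$-bimorphism $(a,b)\mapsto g(a)\otimes h(b)$ induces a $\Cu$-morphism $g\otimes h$.
The flips induce mutually inverse maps between $S\otimes T$ and $T\otimes S$.
Setting $\infty a:=\sup_n na$, we obtain a generalized $\Cu$-bimorphism $\Nbar\times S\to S$, $(n,a)\mapsto na$.
The induced map $\Nbar\otimes S\to S$ is inverse to $a\mapsto 1\otimes a$, since $n\otimes a=1\otimes na$.

Let $U$ be a third $\Cu$-semigroup, and set $R:=S\otimes(T\otimes U)$.
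The monoid $\Cu[U,R]$ is complete with pointwise suprema: such a supremum is additive by (O4), and it preserves suprema because suprema commute with each other.
The generalized $\Cu$-bimorphism
\[
S\times T\to\Cu[U,R],\qquad (a,b)\mapsto\big(c\mapsto a\otimes(b\otimes c)\big),
\]
therefore induces a generalized $\Cu$-morphism $S\otimes T\to\Cu[U,R]$.
This is the same thing as a generalized $\Cu$-bimorphism $(S\otimes T)\times U\to R$.
A second use of Theorem~\ref{thm:main} gives a generalized $\Cu$-morphism
\[
(S\otimes T)\otimes U\to S\otimes(T\otimes U),\qquad (a\otimes b)\otimes c\mapsto a\otimes(b\otimes c).
\]
The symmetric construction gives its inverse.

Functoriality, naturality and the coherence axioms are equalities between maps on iterated tensor products.
In each case the two sides agree on iterated simple tensors, and hence everywhere.
\end{proof}

%==========================================================================
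\section{Concluding remarks}

The proof of the theorem is complete.
We close by identifying $S\otimes T$ explicitly with the model $\gamma(S\otimes_{\PreW}T)$ used for the computations in \cite{APT}.

\begin{pgr}[The auxiliary relation]
In \cite[Definition~6.2.9]{APT}, elements of $M$ satisfy $x\prec y$ if one can write $y=\sum_i a_i\odot b_i$ so that $x\leq\sum_i a_i'\odot b_i'$ for some $a_i'\ll a_i$ and $b_i'\ll b_i$.
Let $\varphi_0\colon M\to\Int(M)$ be the $\Pom$-morphism induced by $\varphi$.
Since $\varphi_0(y)=\sum_i a_i\otimes b_i$, we have
\[
x\prec y\quad\text{if and only if}\quad x\in\varphi_0(y).
\]
So the case analysis of \cite[Lemma~6.2.8]{APT}, which shows that $x\prec y\leq z$ implies $x\prec z$ however $y$ and $z$ are written, is replaced by the fact that $\varphi_0$ preserves order.

The completion $\gamma(M,\prec)$ consists of the $\prec$-increasing sequences in $M$, added termwise, ordered by cofinality, and identified when mutually cofinal.
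In other words, it is the ordered monoid of the sets $\gen{x_n}$ with $x_n\prec x_{n+1}$ for all $n$.
The universal bimorphism of \cite{APT} sends $(a,b)$ to $\{x:x\prec a\odot b\}=a\otimes b$.
\end{pgr}

\begin{prp}
\label{prp:comparison}
We have $S\otimes T=\{\gen{x_n}: x_n\prec x_{n+1}\text{ for all } n\}$.
\end{prp}
\begin{proof}
If $x_n\prec x_{n+1}$ for all $n$, then $\varphi_0(x_n)\subset\down x_n\subset\varphi_0(x_{n+1})$.
Thus $\varphi_0(x_n)\rapid\gen{x_n}$, and each $\varphi_0(x_n)$ lies in $B$.

Conversely, let $\gen{x_n}\in S\otimes T$ and $x\in\gen{x_n}$.
Then $x\in u\subset\gen{x_n}$ for some $u=\sum_i a_i\otimes b_i$.
By \eqref{eq:approx}, there is $k$ such that $y:=\sum_i a_{i,k}\odot b_{i,k}$ satisfies $x\in\varphi_0(y)$.
Since $y\in u$, we get $x\prec y\leq x_n$ for all large $n$.
Hence $(x_n)_n$ has a $\prec$-increasing subsequence, and this generates the same interval.
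\end{proof}

%==========================================================================
\end{document}
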